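\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbb M}
\newcommand{\Rae}{\mathbb R_{\mathrm{an},\exp}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\title{Extension and division of definable $C^\infty$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Whitney's extension theorem of infinite order in the o-minimal structure $\Rae$. A Whitney jet of class $C^\infty$ on a definable compact set has a definable $C^\infty$-extension if and only if its Taylor series are uniform asymptotic expansions of a definable family of functions. This also holds for bounded families on closed sets. We deduce that definable smooth functions on uniformly polynomially cuspidal sets, in particular on fat compact subanalytic sets, have definable smooth extensions, and that Malgrange's preparation and division theorems hold for definable smooth germs. In contrast, on an exponential cusp there is a definable smooth function none of whose smooth extensions is definable in any o-minimal structure.
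\end{abstract}

\maketitle

\section{Introduction}

We work in $\Rae$, the expansion of the real field by the restricted analytic functions and the exponential function. Unless another structure is named, \emph{definable} means definable in $\Rae$ with parameters, and \emph{smooth} means $C^\infty$. For background on o-minimality see \cite{vdD}.

For finite order of differentiability, Whitney's extension theorem \cite{W} is compatible with every o-minimal structure. This was shown by Kurdyka and Paw{\l}ucki \cite{KP1,KP2} and Thamrongthanyalak \cite{T} (see also \cite{KPV2}):

\begin{theorem}\label{thm:finite}
Let $m\le p<\infty$. In any o-minimal expansion of the real field, a definable Whitney jet of class $C^m$ on a closed set $E\subseteq\R^n$ is the jet of a definable $C^m$-function on $\R^n$ that is $C^p$ off $E$.
\end{theorem}

Parusi\'nski and Rainer \cite{PR} proved a version for bounded families of jets of class $C^{m,\omega}$. The problem of extending functions instead of jets is studied in \cite{BC,BCM,FL}, again for finite $m$.

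This paper treats the case $m=\infty$. In a polynomially bounded structure, definable smooth functions are quasianalytic \cite{Mi}, so there is no extension theorem. The exponential function provides definable smooth partitions of unity and approximations; see Fischer \cite{Fi}. However, the classical extensions of infinite order use infinitely many cutoff functions, or integrals, and these operations do not preserve definability. To our knowledge, it was not known whether a definable smooth function on a closed ball has a definable smooth extension.

Following Paw{\l}ucki and Ple\'sniak \cite{PP1}, a compact set $E\subseteq \R^n$ is \emph{uniformly polynomially cuspidal} if there are $c>0$ and an integer $N\ge1$ such that every $b\in E$ is the initial point $\gamma(0)$ of a polynomial curve $\gamma$ of degree at most $N$ with
\begin{equation}\label{eq:upc}
\dist(\gamma(s),\R^n\setminus E)\ge c\,s^N,\qquad 0\le s\le1 .
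\end{equation}
Examples are convex bodies, closures of bounded Lipschitz domains, and, by \cite{PP1}, all compact subanalytic sets that are \emph{fat}, i.e., equal to the closure of their interior. We obtain a definable counterpart of the extension theorems of Seeley \cite{Se}, Bierstone \cite{Bi}, and Paw{\l}ucki and Ple\'sniak \cite{PP2}.

\begin{theorem}\label{thm:upc}
Let $E\subseteq\R^n$ be a definable compact uniformly polynomially cuspidal set. If a definable function $f:E\to\R$ has a smooth extension to $\R^n$, then it has a definable smooth extension to $\R^n$.
\end{theorem}

For finite order, the corresponding statement holds on every fat definable set, by Theorem \ref{thm:finite}. For infinite order, a geometric hypothesis is needed, even if we allow the structure to be enlarged.

\begin{theorem}\label{thm:counter}
Let $E$ be the closure of $\{(x,y): 0<x\le1,\ |y|\le e^{-1/x}\}$. There is a definable function on $E$ which has smooth extensions to $\R^2$, none of which is definable in any o-minimal expansion of the real field.
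\end{theorem}

In particular, a jet of infinite order may have no definable extension although each of its components is definable. The right condition concerns all components at once.

\begin{definition}[Definably summable families]\label{def:sum}
Let $B$ be a definable set. Let $\hat F_b=\sum_\beta c_\beta(b)z^\beta$, $b\in B$, be formal power series in $n$ variables, and put $P^m_b(z):=\sum_{|\beta|<m}c_\beta(b)z^\beta$. The family $(\hat F_b)_{b\in B}$ is \emph{bounded} if each $c_\beta$ is bounded on $B$. It is \emph{definably summable} if it is bounded and there is a definable function $g:B\times(0,1)^n\to\R$ such that, for all $m\in\N$,
\begin{equation}\label{eq:sum}
|g(b,z)-P^m_b(z)|\le C_m|z|^m,\qquad b\in B,\ z\in(0,1)^n .
\end{equation}
\end{definition}

No continuity of $g$ is required, in either variable. Our main result puts no restriction on the geometry of the sets. (Bounded families of jets are defined in Section \ref{sec:proof}.)

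\begin{theorem}\label{thm:main}
Let $(E_a)_{a\in A}$ be a definable family of closed subsets of $\R^n$ and $(F_a)_{a\in A}$ a bounded family of Whitney jets of class $C^\infty$ on $(E_a)_{a\in A}$. The following conditions are equivalent.
\begin{enumerate}
\item There is a definable bounded family of smooth functions $f_a:\R^n\to\R$ such that $\p^\alpha f_a=F^\alpha_a$ on $E_a$ for all $\alpha\in\N^n$.
\item The Taylor series $\sum_\beta F_a^\beta(b)z^\beta/\beta!$, where $a\in A$ and $b\in E_a$, form a definably summable family.
\end{enumerate}
\end{theorem}

Besides Theorem \ref{thm:upc}, it implies the definable Malgrange--Mather theorems.

\begin{theorem}\label{thm:div}
Let $f,g$ be definable smooth germs at $0\in\R\times\R^n$, and suppose that $g(t,0)$ vanishes to order exactly $k<\infty$ at $t=0$. There are definable smooth germs $u,\lambda_j,q,r_j$, with $u(0)\ne0$, such that
\[
g=u\cdot\big(t^k+\lambda_1(x)t^{k-1}+\dots+\lambda_k(x)\big),\qquad f=qg+\sum_{j<k}r_j(x)t^j .
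\]
\end{theorem}

For comparison, a quasianalytic system with the preparation property contains only analytic germs \cite{PRo}.

The proof of Theorem \ref{thm:main} has two main ingredients.
\begin{enumerate}
\item \emph{Gromov's inequality of infinite order} (Theorem \ref{thm:gromov}). In \cite{KP1,PR}, the derivatives up to order $p$ of a bounded definable function are estimated outside a nowhere dense set which depends on $p$. In $\Rae$ one set serves for all orders. For estimates of all orders in polynomially bounded settings, see \cite{CPW}.
\item \emph{Holomorphic models} (Theorem \ref{thm:model}). Up to an error $O(\rho^\infty)$, a definably summable family is represented on the complex polydisc of radius $\rho$ by a single convergent series with bounded definable parameters. This takes the place of the Taylor polynomials in Whitney's construction.
\end{enumerate}
Both use the valuation-theoretic method of van den Dries, Macintyre, and Marker \cite{DMM}. The idea of separating the ordinary powers in an expansion from the other monomials occurs in proofs of Tamm's theorem \cite{DM2}, and in the work of Kaiser and Opris \cite{KO,O1,O2} on log-analytic and restricted log-exp-analytic functions. Those classes contain no nonzero flat functions. Here the other monomials do not vanish, and the main difficulty is to prove that their sum is uniformly flat.

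Our extensions do not depend linearly on the data. We leave open whether the results hold in $\R_{\exp}$. We also leave open whether in Theorem \ref{thm:upc} it is enough that $E\cap B(b,r)$ contain a ball of radius $cr^N$ for all $b\in E$ and $r\le 1$.

Section \ref{sec:series} collects the algebraic tools. The two ingredients are proved in Sections \ref{sec:gromov} and \ref{sec:model}, and Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:appl} contains the proofs of Theorems \ref{thm:upc}, \ref{thm:counter}, and \ref{thm:div}.

\subsection*{Notation}
We put $d_Z(x):=\min\{1,\dist(x,Z)\}$, with $d_\emptyset:=1$. The closed complex polydisc with center $0$ and radius $r$ is $\Delta(r)$. For a polynomial $Q$ let $\|Q\|:=\sup_{(0,1)^n}|Q|$. The $q$-th iterates of $\exp$ and $\log$ are $\exp_q$ and $\log_q$. Constants never depend on the parameters of a family, and $O(\rho^\infty)$ means $O(\rho^m)$ for every $m$. Complex-valued objects are called definable, or definably summable, if their real and imaginary parts are. We fix a definable smooth function $\chi:\R\to[0,1]$ that is $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$.

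\section{Convergent series in independent monomials}\label{sec:series}

\subsection{Background}
Let $\M$ be an elementary extension of $\Rae$. For $x,y\in\M^\times$ we write $x\asymp y$ if $x/y$ and $y/x$ are finite, and $x\sim y$ if $x/y-1$ is infinitesimal. Convergent real power series can be evaluated at tuples of infinitesimals. We call a field $\R\subseteq L\subseteq\M$ an \emph{an-field} if it is closed under these evaluations and under roots of positive elements. A \emph{log-field} is an an-field that contains the logarithms of its positive elements. We use the following results.

\begin{itemize}
\item[(A)] An an-field is an elementary substructure of $\M$ in the language of $\R_{\mathrm{an}}$. A log-field closed under $\exp$ is an elementary substructure of $\M$ \cite[Sections 2 and 4]{DMM}.
\item[(B)] $\Rae$ is o-minimal and has analytic cell decomposition. Every definable function $\R\to\R$ is bounded near $+\infty$ by some $\exp_q$ \cite{DM1}.
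\item[(C)] Let $L$ be an an-field and $y\in\M\setminus L$. Every nonzero element of the an-field generated by $L$ and $y$ has the form
\[
\kappa\,|y-\theta|^{q}\,U(\mu_1,\dots,\mu_l),\qquad \mu_i=\kappa_i|y-\theta|^{q_i},
\]
where $\kappa,\kappa_i,\theta\in L$, $q,q_i\in\Q$, the $\mu_i$ are finite, and $U$ is analytic and nonzero at the standard part of $\mu$. In view of (A), this is the preparation theorem for globally subanalytic functions \cite{Pa,LR}.
\item[(D)] The members of a definable family of subsets of $\R^n$ can be stratified by finitely many definable families of strata, in such a way that each stratum of dimension $k<n$ is the graph of a Lipschitz $C^1$-map on an open subset of $\R^k$. The orthogonal coordinates and the Lipschitz constant do not depend on the parameter. See \cite[Proposition 1.4]{KPa} and \cite[Section 2]{PR}.
\end{itemize}

Let $p$ be an ultrafilter of definable subsets of a definable set $Y$. The germs at $p$ of definable functions $Y\to\R$ form an elementary extension $K_p$ of $\Rae$. A formula holds for a tuple of germs if and only if it holds pointwise on a set in $p$. If we choose one set from each such ultrafilter, then finitely many of the chosen sets cover $Y$.

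\subsection{Three lemmas on power series}
The arguments in this subsection are classical. For Lemma \ref{lem:bautin}, compare the use of Bautin ideals in \cite{FY}. Let $X=(X_1,\dots,X_l)$.

\begin{lemma}\label{lem:noeth}
Let $G\in\R\{X\}$, and let $G=\sum_\alpha G_\alpha$ be the decomposition into subseries given by a partition of $\N^l$. There are a finite set $S$ and $U_\alpha\in\R\{X\}$ with $U_\alpha(0)=1$ such that $G=\sum_{\alpha\in S}G_\alpha U_\alpha$.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the maximal ideal and $I$ the ideal generated by the $G_\alpha$. Then $G\in\bigcap_k(I+\mathfrak n^k)=I$. By the Artin--Rees lemma, $I\cap\mathfrak n^k\subseteq\mathfrak nI$ for some $k$. Choose a finite $S$ such that the $G_\alpha$, $\alpha\in S$, generate $I$ and all other $G_\alpha$ lie in $\mathfrak n^k$. Then $G-\sum_{\alpha\in S}G_\alpha\in\mathfrak nI$.
\end{proof}

\begin{lemma}\label{lem:gordan}
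Let $M,M'$ be integer matrices, $v$ an integer vector, $n\ge0$, and
\[
I_v:=\{k\in\N^l: v+Mk\in M'\N^n\}.
\]
Every $G\in\R\{X\}$ with support in $I_v$ is a finite sum $\sum_jX^{k_j}Q_j(X^{m_1},\dots,X^{m_r})$, where $k_j\in I_v$, $m_i\in I_0\setminus\{0\}$, and the $Q_j$ are convergent.
\end{lemma}

\begin{proof}
By the lemmas of Gordan and Dickson, $I_v$ is a finite union of sets $k_j+\N m_1+\dots+\N m_r$ with $k_j,m_i$ as stated. For each $k\in I_v$ choose one representation $k=k_j+\sum e_im_i$. This defines the $Q_j$. They converge because $|k|\le C(1+|e|)$.
\end{proof}

\begin{lemma}\label{lem:bautin}
Let $G(v,\xi)$ be real analytic near $V\times\{0\}\subseteq\R^l\times\R^n$, where $V$ is compact. There are $J\in\N$ and polynomials $Q_{v,R}$ of degree at most $J$ with the following property. For each $t>0$ there is $C_t$ such that
\[
|G(v,\zeta/R)-Q_{v,R}(\zeta)|\le C_t\|Q_{v,R}\|/R,\qquad v\in V,\ R\ge C_t,\ \zeta\in\Delta(t).
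\]
\end{lemma}

\begin{proof}
By compactness we may work near one point of $V$. Group the terms of $G$ by the exponent of $\xi$. Lemma \ref{lem:noeth} gives $G=\sum_{\beta\in S}g_\beta(v)\xi^\beta U_\beta(v,\xi)$ with $U_\beta(v,0)\ge\frac12$. Take $Q_{v,R}(\zeta):=\sum_{\beta\in S}g_\beta(v)U_\beta(v,0)(\zeta/R)^\beta$.
\end{proof}

\subsection{Fields of series}
Let $K\subseteq\M$ be an an-field. A divisible multiplicative group $\fM\subseteq\M^{>0}$ is \emph{independent over $K$} if no $\fm\in\fM\setminus\{1\}$ satisfies $\fm\asymp\kappa$ with $\kappa\in K^\times$. For such a group, a \emph{term} is a product $\kappa\fm$ with $\kappa\in K^\times$ and $\fm\in\fM$, and $\fm$ is its \emph{monomial}. Among finitely many terms with distinct monomials, one is infinitely larger in absolute value than all the others. Let $K\{\fM\}$ be the set of elements $\tau G(\mu)$, where $\tau$ is a term, $\mu$ a finite tuple of infinitesimal terms, and $G$ a convergent real series.

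\begin{lemma}\label{lem:lead}
A nonzero element $\tau G(\mu)$ can be rewritten as $\tau'U(\mu')$, where $U(0)=1$ and $\tau'$ has the same monomial as $\tau\mu^k$ for some $k$ in the support of $G$. The set $K\{\fM\}$ is an an-field. It is a log-field if $K$ is one and $\log\fM\subseteq K\{\fM\}$.
\end{lemma}

\begin{proof}
Let $G_\fm$ be the subseries over those $k$ for which $\mu^k$ has monomial $\fm$. Finitely many monomials generate a free abelian group, so Lemma \ref{lem:gordan} with $n=0$ shows that $G_\fm(\mu)\in K\fm$. By Lemma \ref{lem:noeth}, $G(\mu)$ is a finite sum $\sum G_\fm(\mu)U_\fm(\mu)$ with $U_\fm(0)=1$. Factoring out the largest $G_\fm(\mu)$ gives the first assertion.

Clearly, $K\{\fM\}$ is closed under products. It is closed under sums, because a finite term is either infinitesimal or the sum of a real number and an infinitesimal of $K$. The form $\tau'U(\mu')$ gives closure under inverses and roots, and the assertion on logarithms. It also shows that an infinitesimal of $K\{\fM\}$ is a convergent series without constant term in infinitesimal terms. Such series can be substituted into convergent series.
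\end{proof}

The next lemma adapts an argument from \cite[Section 4]{DMM}.

\begin{lemma}\label{lem:exp}
Let $K$ be a log-field.
\begin{enumerate}
\item If $g\in K$ and $e^g\notin K$, then $e^{\Q g}$ is independent over $K$.
\item Suppose that $\fM_0$ is independent over $K$ and $\log\fM_0\subseteq K\{\fM_0\}$. Then there is $\fM\supseteq\fM_0$, independent over $K$, such that $K\{\fM\}$ is an elementary substructure of $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $e^g\asymp\kappa$ for some positive $\kappa\in K$. Then $g-\log\kappa$ is a finite element of $K$. Its exponential lies in $K$, and hence so does $e^g$.

(2) By Zorn's lemma, take $\fM\supseteq\fM_0$ maximal with the two properties of $\fM_0$. Then $L:=K\{\fM\}$ is a log-field. If $g\in L$ and $e^g\notin L$, then $\fM e^{\Q g}$ has the same two properties, by (1) applied to $L$. So $L$ is closed under $\exp$, and (A) applies.
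\end{proof}

\section{Gromov's inequality of infinite order}\label{sec:gromov}

\subsection{Uniform bounds for all derivatives}

\begin{theorem}\label{thm:gromov}
Let $(u_a)_{a\in A}$ be a definable family of functions $\R^n\to[-1,1]$. There is a definable family of closed nowhere dense sets $Z_a\subseteq\R^n$ such that $u_a$ is smooth on $\R^n\setminus Z_a$ and satisfies there
\[
|\p^\beta u_a|\le C_\beta\,d_{Z_a}^{-|\beta|},\qquad \beta\in\N^n .
\]
\end{theorem}

\begin{proof}
Let $p$ be an ultrafilter of definable subsets of $A\times\R^n$. We look for $X\in p$ such that either all fibers $X_a$ are nowhere dense, or they are open and the estimates hold on them with $d:=d_{\R^n\setminus X_a}$ in place of $d_{Z_a}$. This suffices: finitely many such $X$ cover $A\times\R^n$, and we let $Z_a$ be the union of the boundaries of their fibers.

Assume that $p$ contains no set of the first kind. By (B), each germ in $K_p$ is smooth in $x$ on some $X\in p$ with open fibers. Thus the derivations $\p_i=\p/\p x_i$ act on $K_p$. Call $g\in K_p$ \emph{regular} if $g=0$ or if, on some such $X$, it has no zeros and
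\[
|\p^\beta g|\le C_\beta\,|g|\,\big(1+\big|\log|g|\big|\big)^{N_\beta}d^{-|\beta|}\qquad\text{for all }\beta\in\N^n,
\]
with suitable constants $C_\beta,N_\beta\ge0$. Call it \emph{strictly regular} if one can take all $N_\beta=0$. The estimates persist when $X$ shrinks. We record four properties.

\begin{itemize}
\item[(a)] The nonzero strictly regular germs form a multiplicative group closed under $g\mapsto|g|^q$, $q\in\Q$. The product of a regular germ and a strictly regular germ $\asymp1$ is regular.
\item[(b)] A finite regular germ satisfies $|\p^\beta g|\le C_\beta d^{-|\beta|}$. So if $\mu$ is a tuple of finite regular germs and $U$ is analytic and nonzero at its standard part, then $U(\mu)$ is strictly regular.
\item[(c)] If $g$ is regular, then so is $e^g$.
\item[(d)] If all $\p_ig$ are strictly regular, then so is $g$.
\end{itemize}

Properties (a) and (b) follow from the product and chain rules. So does (c), since $|\p^\beta g|\le C_\beta(1+|g|)^2d^{-|\beta|}$. For (d), we may assume that $g$ has no zeros on $X$. If $\p_ig\ne0$, then $|\nabla\log|\p_ig||\le C/d$. Hence on $B(x,d(x)/2)$ the function $\p_ig$ has constant sign and modulus at least $c|\p_ig(x)|$. Since $g$ does not vanish in this ball, $|\p_ig(x)|\le C|g(x)|/d(x)$. This gives (d).

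Let $L_1\subseteq K_p$ be maximal among the an-fields that are closed under the $\p_i$ and consist of strictly regular germs. Suppose that $y\in K_p\setminus L_1$ and that all $\p_iy$ lie in $L_1$. By (d), $y-\theta$ is strictly regular for every $\theta\in L_1$. By (C), (a), and (b), the an-field generated by $L_1$ and $y$ consists of strictly regular germs. It is closed under the $\p_i$ by the chain rule, which contradicts maximality. So $L_1$ contains every germ whose first derivatives it contains. In particular, it is a log-field and contains the coordinates of $(a,x)$.

Let $L_2\supseteq L_1$ be a maximal log-field of regular germs. Suppose that $g\in L_2$ and $e^g\notin L_2$. By Lemmas \ref{lem:exp} and \ref{lem:lead}, $L_2\{e^{\Q g}\}$ is a larger log-field. Its terms have the form $\pm e^h$ with $h\in L_2$, so they are regular by (c). By Lemma \ref{lem:lead}, (a), and (b), all its elements are regular, a contradiction. Hence $L_2$ is closed under $\exp$, and $L_2=K_p$ by (A). Now apply (b) to the germ of $u$.
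\end{proof}

\subsection{Regularized distance}
The finite order version of the next result is due to Kocel-Cynk, Paw{\l}ucki, and Valette \cite{KPV1}, who also argue by stratification.

\begin{proposition}\label{prop:dist}
Let $(Z_a)_{a\in A}$ be a definable family of closed subsets of $\R^n$. There is a definable family of smooth functions $\delta_a$ on $\R^n\setminus Z_a$ such that
\[
c\,d_{Z_a}\le\delta_a\le d_{Z_a},\qquad |\p^\beta\delta_a|\le C_\beta\,d_{Z_a}^{1-|\beta|}\quad(\beta\in\N^n).
\]
\end{proposition}

\begin{proof}
We omit the index $a$. Replacing $Z$ by its boundary, we may assume that $\dim Z\le k<n$. We use induction on $k$, starting with $\delta=1$ for empty sets.

Apply (D), and then apply Theorem \ref{thm:gromov} to the first derivatives of the maps that define the $k$-dimensional strata. We obtain a closed set $Z'\subseteq Z$ of dimension less than $k$ such that $Z\setminus Z'$ is the union of a fixed number of possibly empty sets $S$ with $\overline S\setminus S\subseteq Z'$. In suitable orthogonal coordinates $x=(v,w)$, each $S$ is the graph of a smooth map $\varphi$ on an open set $T\subseteq\R^k$, and
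\[
|\p^\beta\varphi|\le C_\beta\,d_{\R^k\setminus T}^{1-|\beta|},\qquad|\beta|\ge1 .
\]
Put $d:=d_Z$ and $d':=d_{Z'}$, and let $\delta'$ be the function for $Z'$ given by induction. Following the graph over a shortest segment from $v$ to $\R^k\setminus T$, we find
\begin{equation}\label{eq:dT}
d'(v,\varphi(v))\le C\,d_{\R^k\setminus T}(v),\qquad v\in T .
\end{equation}

Let $\eta(v,w):=|w-\varphi(v)|$. On $\R^n\setminus Z$ define $\psi_S:=\chi(2\eta/\delta')/\eta$ if $v\in T$, and $\psi_S:=0$ otherwise. Where $\psi_S\ne0$, we have $d\le\eta\le d'/2$, and hence $d'(x)\le Cd_{\R^k\setminus T}(v)$ by \eqref{eq:dT}. So $\psi_S$ is smooth on $\R^n\setminus Z$, and $|\p^\beta\eta|\le C_\beta\eta^{1-|\beta|}$ on its support. It follows that
\[
\psi:=1/\delta'+\sum\nolimits_S\psi_S\quad\text{satisfies}\quad|\p^\beta\psi|\le C_\beta\,d^{-1-|\beta|}.
\]
It remains to show that $\psi\ge c/d$, for then a constant multiple of $1/\psi$ is as required.

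Fix a small $\varepsilon>0$. If $d(x)\ge\varepsilon d'(x)$, then $1/\delta'(x)\ge\varepsilon/d(x)$. Otherwise, a nearest point of $Z$ to $x$ is a point $(v_0,\varphi(v_0))$ of some $S$. By \eqref{eq:dT}, $T$ contains the ball $B(v_0,d'(x)/2C)$, and this ball contains $v$. Thus $\eta(x)\le Cd(x)\le\delta'(x)/4$ and $\psi_S(x)=1/\eta(x)\ge c/d(x)$.
\end{proof}

\section{Definably summable families}\label{sec:model}

\subsection{A criterion}
In Definition \ref{def:sum}, it is enough to define $g$ for $|z|$ below a fixed constant, since we can extend it by $0$. It is also enough to have $|z|^{\theta m}$ on the right of \eqref{eq:sum}, for a fixed $\theta>0$, since $P^{m'}_b-P^m_b=O(|z|^m)$ for $m'\ge m$.

\begin{lemma}\label{lem:crit}
Let $(\sum_\beta c_\beta(b)z^\beta)_{b\in B}$ be a bounded family and $N\ge1$. Suppose that, for small $\rho>0$, there is a definable family of uniformly bounded holomorphic functions $H_{b,\rho}$ on $\Delta(\rho^N)$ whose Taylor coefficients at $0$ are $c_\beta(b)+O(\rho^\infty)$, for each $\beta$. Then the family is definably summable.
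\end{lemma}

\begin{proof}
Put $g(b,z):=H_{b,\rho}(z)$ with $\rho=|z|^{1/(N+1)}$. By Cauchy's estimates, the terms of degree at least $m$ contribute $O(\rho^m)$. The others sum to $P^m_b(z)+O(\rho^\infty)$.
\end{proof}

\subsection{Holomorphic models}
We prove a strong converse.

\begin{theorem}\label{thm:model}
Let $(\hat F_b)_{b\in B}$ be a definably summable family of real series. There are a real power series $G(u,\zeta)$, convergent near $\Delta(1)\subseteq\C^l\times\C^n$, and a definable map $u:B\times(0,1]\to[-1,1]^l$ such that, for all $m\in\N$,
\begin{equation}\label{eq:model}
|G(u(b,\rho),z/\rho)-P_b^m(z)|\le C_m\rho^m,\qquad b\in B,\ 0<\rho\le1,\ z\in\Delta(\rho).
\end{equation}
\end{theorem}

We call $H_{b,\rho}(z):=G(u(b,\rho),z/\rho)$ a \emph{model} of the family. It is definable and uniformly bounded on $\Delta(\rho)$. By Cauchy's estimates, its Taylor coefficients are $c_\beta(b)+O(\rho^\infty)$. Families with complex coefficients have models too, by treating real and imaginary parts separately.

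\begin{proof}
Let $g$ be as in \eqref{eq:sum}. For $y=(b,\rho)$ put $h_y(\zeta):=g(b,\rho\zeta)$ and $\Pi^m_y(\zeta):=P^m_b(\rho\zeta)$. Let $p$ be an ultrafilter of definable subsets of $B\times(0,1]$ and $K:=K_p$. It suffices to find $G$ and $u$ on some $X\in p$. Indeed, we then get solutions $G_j,u_j$ on the pieces of a finite definable partition. We use $\sum_j\epsilon_jG_j(u_j,\zeta)$, with the indicator functions $\epsilon_j$ of the pieces as further parameters.

If the germ $\rho$ is not infinitesimal, take $G=0$. So assume that it is infinitesimal. We will expand $h$ at a suitable infinite point, keep the ordinary powers, and show that the remainder is flat.

\subsubsection*{Step 1: The candidate}
Put $\ell_q:=\log_q(1/\rho)\in K$ and
\[
\cO:=\{\kappa\in K:|\kappa|<\ell_q\text{ for all }q\}.
\]
This is a convex subring of $K$ that contains $\R$ and is closed under $\exp$. In some elementary extension $\M$ of $K$ there is $\omega=(\omega_1,\dots,\omega_n)$ with
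\[
\cO<\omega_i<\ell_q\quad\text{and}\quad\omega_{i+1}<\log_q\omega_i\qquad\text{for all }q,
\]
because any finitely many of these conditions are met by suitable $\omega_i=\ell_{q_i}$.

Let $\fM_0$ be generated by the rational powers of the elements $\log_q\omega_i$, $q\ge0$. Each of these elements exceeds all powers of the smaller ones. So if $\fm\in\fM_0\setminus\{1\}$, then $\fm$ or $1/\fm$ lies between two positive powers of one of them. It is therefore greater than $\cO$ and less than every $\ell_q$, and the same holds for its positive real multiples. No element of $K$ has this property. Thus $\fM_0$ is independent over $K$. Also $\log\fM_0\subseteq K\{\fM_0\}$. With $\fM$ from Lemma \ref{lem:exp}, we can write
\[
h(\omega)=\tau G_0(\mu)\in K\{\fM\}.
\]

Split $G_0=G'+G''$, where $G'$ is the subseries over those $k$ for which the monomial of $\tau\mu^k$ belongs to $\{\omega^\beta:\beta\in\N^n\}$. By Lemma \ref{lem:gordan}, $\tau G'(\mu)=H(\omega)$, where
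\[
H(\zeta):=\sum_j\kappa_j\zeta^{\beta_j}Q_j(\varepsilon_1\zeta^{\gamma_1},\dots,\varepsilon_r\zeta^{\gamma_r}).
\]
Here $\kappa_j,\varepsilon_i\in K^\times$, $\beta_j,\gamma_i\in\N^n$, the $Q_j$ are convergent, and the $\varepsilon_i\omega^{\gamma_i}$ are infinitesimal. If $\gamma_i\ne0$, then $1/\varepsilon_i\notin\cO$, so $|\varepsilon_i|\le1/\ell_q$ for some $q$. Hence, for $R:=\ell_{q_0}$ with $q_0$ large, all $\varepsilon_iR^{|\gamma_i|}$ are infinitesimal. Choose $\Lambda\in K$ so large that all $\kappa_jR^{|\beta_j|}/\Lambda$ are infinitesimal too. Then
\begin{equation}\label{eq:H}
H(\zeta)=\Lambda\,G_1(v,\zeta/R),
\end{equation}
where $G_1(v,\xi)$ is a convergent real series and $v$ is a tuple of infinitesimals of $K$.

Put $W:=h-H$. Since $W(\omega)=\tau G''(\mu)$, Lemma \ref{lem:lead} shows:
\begin{equation}\label{eq:wrong}
\text{there are no $\kappa\in K^\times$ and $\beta\in\N^n$ with }W(\omega)\sim\kappa\,\omega^\beta .
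\end{equation}

\subsubsection*{Step 2: Limits of the remainder}
Choose representatives of $\Lambda,v,R$ on a set $X\in p$ on which $v$ and $1/R$ are small. They give definable families of functions $H_y$ and $W_y$, $y\in X$. Note that $R\to\infty$ as $\rho\to0$. Let
\[
e(y):=\sup_{(0,1)^n}|W_y|.
\]
Fix $m$. The function $\Pi^m_y-H_y$ is a scalar multiple of
\[
\sum_{|\beta|<m}s_\beta\xi^\beta-s\,G_1(v,\xi),\qquad\xi=\zeta/R,
\]
for some $s,s_\beta\in[-1,1]$. So Lemma \ref{lem:bautin} gives polynomials $Q^m_y$, of degree at most some $J_m$, with the following property. For each real $t\ge1$, and for $\rho$ small depending on $m$ and $t$,
\begin{align}
|\Pi^m_y-H_y-Q^m_y|&\le C_{m,t}\|Q^m_y\|/R&&\text{on }\Delta(t),\label{eq:Q1}\\
|W_y-Q^m_y|&\le C_{m,t}\big(\rho^m+\|Q^m_y\|/R\big)&&\text{on }(0,t)^n.\label{eq:Q2}
\end{align}
The second line follows from the first and \eqref{eq:sum}.

For real $\nu\ge1$ let $X_\nu:=\{y\in X:e(y)>\rho^\nu\}$. Consider a sequence in $X_\nu$ with $\rho\to0$, and take $m>\nu$. By \eqref{eq:Q2}, $\|Q^m_y\|/e(y)\to1$. Moreover, along a subsequence, $W_y/e(y)$ converges uniformly on bounded subsets of $(0,\infty)^n$ to a polynomial $P$ with $\|P\|=1$ and $\deg P\le J_m$.

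The numbers $\nu$ for which such sequences exist form a definable set. For these $\nu$, let $J(\nu)$ be the largest degree of a limit $P$. The limits have uniformly bounded coefficients, and so
\[
J(\nu)=\lim_{t\to\infty}\frac1{\log t}\,\log\Big(\limsup_{y\in X_\nu,\ \rho\to0}\ \sup_{(0,t)^n}\frac{|W_y|}{e(y)}\Big).
\]
Thus $J(\nu)$ is a definable function of $\nu$ with integer values. By o-minimality, it is bounded by some $J$ independent of $\nu$.

\subsubsection*{Step 3: The remainder is flat}
By Step 2, for every real $t\ge1$ there is $T(t)$ such that each $y\in X$ with $1/\rho\ge T(t)$ satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $e(y)\le\rho^t$;
\item[(ii)] $e(y)>0$, and $|W_y/e(y)-P|\le1/t$ on $(0,t)^n$ for some polynomial $P$ with $\deg P\le J$ and $\|P\|=1$.
\end{itemize}
These conditions are definable in $(y,t)$, so $T$ can be chosen definable. By (B), there is $q>q_0$ with $T(t)\le\exp_q(t)$ for large $t$. Hence we may take $t=\log_q(1/\rho)$ when $\rho$ is small. So (i) or (ii) holds in $K$ with $t=\ell_q$.

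Suppose that (ii) holds, with $P\in K[\zeta]$. It also holds in $\M$, and $\omega\in(0,\ell_q)^n$. So $W(\omega)/e-P(\omega)$ is infinitesimal. The nonzero terms of $P(\omega)$ have distinct monomials, so $P(\omega)\sim\kappa\omega^\beta$ for the largest of them. This term is not infinitesimal, because $\|P\|=1$ and $\omega_i\ge1$. Therefore $W(\omega)\sim e\kappa\omega^\beta$, which contradicts \eqref{eq:wrong}.

So (i) holds. After shrinking $X$, we have $e(y)\le\rho^{\log_q(1/\rho)}=O(\rho^\infty)$ on $X$. Now \eqref{eq:Q2} gives $\|Q^m_y\|\le C_m\rho^m$, and \eqref{eq:Q1} gives
\begin{equation}\label{eq:HP}
|H_y-\Pi^m_y|\le C_m\rho^m\quad\text{on }\Delta(1),
\end{equation}
for $\rho$ below some $\rho_m>0$. Shrink $X$ so that $\rho<\rho_0$ on $X$. Then the $H_y$ are uniformly bounded on $\Delta(1)$. Hence, with larger constants, \eqref{eq:HP} holds on all of $X$, for every $m$.

\subsubsection*{Step 4: Bounded parameters}
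Apply Lemma \ref{lem:noeth} to $G_1$, grouping its terms by the exponent of $\xi$. Then \eqref{eq:H} becomes
\[
H_y(\zeta)=\sum_{\beta\in S}H_{y,\beta}\,\zeta^\beta\,U_\beta(v,\zeta/R),
\]
where $S$ is finite and the $H_{y,\beta}$ are Taylor coefficients of $H_y$ at $0$. They are bounded on $X$. For a large constant $C$ put $u:=((H_{y,\beta}/C)_{\beta\in S},\,Cv,\,C/R)$. The right-hand side is a fixed series $G(u,\zeta)$ that converges near $\Delta(1)$. After a last shrinking of $X$, the components of $u$ lie in $[-1,1]$. Now \eqref{eq:HP} is \eqref{eq:model}.
\end{proof}

\section{Bounded definable extension of Whitney jets}\label{sec:proof}

For a collection $F=(F^\alpha)_{\alpha\in\N^n}$ of functions on $E$, and for $b\in E$, put
\[
T^m_b(x):=\sum_{|\beta|<m}F^\beta(b)(x-b)^\beta/\beta!\,.
\]
We say that $(F_a)_{a\in A}$ is a \emph{bounded family of Whitney jets of class $C^\infty$} on $(E_a)_{a\in A}$ if each $F=F_a$ satisfies
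\begin{equation}\label{eq:W}
|F^\alpha(b)|\le C_m,\qquad|F^\alpha(x)-\p^\alpha T^m_b(x)|\le C_m|x-b|^{m-|\alpha|}
\end{equation}
for all $x,b\in E_a$ and $|\alpha|<m$. For a single jet on a compact set, this is the usual Whitney condition. By Taylor's formula for polynomials, it implies
\begin{equation}\label{eq:W2}
|\p^\alpha(T^m_b-T^m_{b'})(x)|\le C_m(|x-b|+|x-b'|)^{m-|\alpha|}
\end{equation}
for $b,b'\in E_a$, $x\in\R^n$, and $|\alpha|<m$. A family of smooth functions on $\R^n$ is \emph{bounded} if each derivative is bounded uniformly in $a$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (1) holds, then $g((a,b),z):=f_a(b+z)$ shows (2). Assume (2). We may suppose that no $E_a$ is empty. We omit the index $a$; all choices below are definable in $a$. Let $G$ and $u$ be given by Theorem \ref{thm:model}. Put $d:=d_E$, and let $\delta$ be the function for $E$ from Proposition \ref{prop:dist}. Call a smooth function on an open subset of $\R^n\setminus E$ \emph{moderate} if its derivatives of each order $k\ge0$ are $O(d^{-k})$.

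\subsubsection*{Step 1: Local extensions}
For $0<d(y)<\frac12$, choose a nearest point $b(y)\in E$ and put
\[
H_y(x):=G\Big(u\big(b(y),2d(y)\big),\ \frac{y-b(y)}{2d(y)}+\frac{\delta(y)}{2d(y)}\cdot\frac{x-y}{\delta(y)}\Big),\qquad|x-y|\le d(y).
\]
The second argument equals $(x-b(y))/2d(y)$. So \eqref{eq:model} gives
\begin{equation}\label{eq:local}
|H_y(x)-T^m_{b(y)}(x)|\le C_m\,d(y)^m .
\end{equation}
The components of $u(b(y),2d(y))$, $(y-b(y))/2d(y)$, and $\delta(y)/2d(y)$ are definable functions with values in $[-1,1]$. Extend them by $0$, and let $Z$ be the union of the sets that Theorem \ref{thm:gromov} assigns to them. Let $\sigma$ be the function for $Z$ from Proposition \ref{prop:dist}, extended by $0$ on $Z$.

\subsubsection*{Step 2: Gluing}
By (D), $Z$ is a union of boundedly many uniformly Lipschitz graphs of dimension less than $n$. So its $\varepsilon r$-neighborhood fills at most a proportion $C\varepsilon$ of the volume of any ball of radius $r$. In particular, every such ball contains a point at distance at least $c'r$ from $Z$, for a constant $c'>0$. Let $v_1,\dots,v_s$ be a sufficiently fine net in $B(0,\frac14)$, and put
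\[
y_i(x):=x+\delta(x)v_i .
\]
Then there is $c>0$ such that each $x\notin E$ satisfies $\sigma(y_i(x))\ge c\,\delta(x)$ for some $i$. We also have $\frac34d\le d(y_i)\le\frac54d$, and $|\p^\beta y_i|\le C_\beta d^{1-|\beta|}$ for $|\beta|\ge1$.

The functions $\theta_i:=1-\chi\big(\sigma(y_i)/c\delta\big)$ are moderate on $\R^n\setminus E$, and $\sum_i\theta_i\ge1$. Moreover, $\theta_i$ vanishes where $\sigma(y_i)\le c\delta/2$. By the choice of $Z$ and the chain rule, $x\mapsto H_{y_i(x)}(x)$ is moderate on the open set where $0<d<\frac14$ and $\sigma(y_i)>c\delta/4$. Choose $C_0$ so that $\chi(C_0\delta)=0$ where $d\ge\frac18$. Define $f:=F^0$ on $E$ and
\[
f(x):=\chi(C_0\delta(x))\,\frac{\sum_i\theta_i(x)H_{y_i(x)}(x)}{\sum_i\theta_i(x)},\qquad x\notin E,
\]
where a product is $0$ if its cutoff factor is $0$. Then $f$ is definable, and it is moderate on $\R^n\setminus E$. By \eqref{eq:local} and \eqref{eq:W2},
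\begin{equation}\label{eq:value}
|f(x)-T^m_b(x)|\le C_m|x-b|^m,\qquad x\notin E,\ b\in E .
\end{equation}
(Where $\chi(C_0\delta)\ne1$, the distance $|x-b|$ is bounded below and \eqref{eq:value} is trivial.)

\subsubsection*{Step 3: Smoothness}
Fix $\alpha$, and put $k:=|\alpha|$ and $m:=2k+4$. Let $0<d(x)<1$, and let $b'\in E$ be a nearest point to $x$. On the unit ball consider
\[
\phi(\xi):=(f-T^m_{b'})\big(x+\tfrac12d(x)\xi\big).
\]
By \eqref{eq:value}, $\|\phi\|_{C^0}\le Cd(x)^m$. Since $f$ is moderate, $\|\phi\|_{C^{2k}}\le C$. The interpolation inequality $\|\phi\|_{C^k}^2\le C\|\phi\|_{C^0}\|\phi\|_{C^{2k}}$ gives $|\p^\alpha(f-T^m_{b'})(x)|\le Cd(x)^2$.

Let $f^\alpha$ be $\p^\alpha f$ off $E$ and $F^\alpha$ on $E$. The last estimate, \eqref{eq:W}, and \eqref{eq:W2} yield
\[
|f^\alpha(x)-\p^\alpha T^m_b(x)|\le C_\alpha|x-b|^2,\qquad b\in E,\ |x-b|<1 .
\]
So $f^\alpha$ is differentiable at each $b\in E$, and its $i$-th partial derivative there is $F^{\alpha+e_i}(b)$, where $e_i$ is the $i$-th unit vector. As $\alpha$ was arbitrary, $f$ is smooth and $\p^\alpha f=f^\alpha$. The same estimate bounds $\p^\alpha f$ where $d<1$, and moderateness bounds it where $d=1$. All constants are independent of $a$.
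\end{proof}

\section{Applications and a counterexample}\label{sec:appl}

\subsection{Polynomial cusps}

\begin{proof}[Proof of Theorem \ref{thm:upc}]
Let $F$ be a smooth extension of $f$. Choose the curves $\gamma_b$ in \eqref{eq:upc} definably in $b\in E$. Their coefficients are bounded, because $\gamma_b([0,1])\subseteq E$. Let $\sum c_{j,\beta}(b)s^jv^\beta$ be the Taylor series at $0$ of
\[
(s,v)\mapsto F(\gamma_b(s)+s^Nv),\qquad(s,v)\in\R\times\R^n .
\]
For $0<s<1$ and $|v|<c$, the argument of $F$ lies in $E$, where $F=f$ is definable. So these series form a definably summable family. Differentiating first with respect to $v$, we see that
\[
c_{N|\beta|,\beta}(b)=\p^\beta F(b)/\beta!\,.
\]
Let $G=\sum G_{j,\beta}(u)\zeta_0^j\zeta^\beta$ and $u(b,\rho)$ be given by Theorem \ref{thm:model}. The series $D(u,\zeta):=\sum_\beta G_{N|\beta|,\beta}(u)\zeta^\beta$ also converges near $\Delta(1)$. The functions
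\[
z\mapsto D\big(u(b,\rho),z/\rho^{N+1}\big)
\]
form a definable, uniformly bounded family on $\Delta(\rho^{N+1})$. Their Taylor coefficients are $\p^\beta F(b)/\beta!+O(\rho^\infty)$. By Lemma \ref{lem:crit}, Theorem \ref{thm:main} applies to the jet of $F$ on $E$.
\end{proof}

This gives a definable supplement to Glaeser's theorem on composite functions \cite{Gl}. It applies, for instance, to even and to symmetric functions.

\begin{corollary}
Let $\varphi$ be an analytic map of generic rank $n$ from a connected neighborhood of a closed ball $\overline B$ to $\R^n$. If $g\in C^\infty(\R^n)$ and $g\circ\varphi$ is definable on $\overline B$, then $g\circ\varphi=\tilde g\circ\varphi$ on $\overline B$ for some definable $\tilde g\in C^\infty(\R^n)$.
\end{corollary}

\begin{proof}
The set $\varphi(\overline B)$ is compact, subanalytic, and fat, and the restriction of $g$ to it is definable. Apply Theorem \ref{thm:upc}.
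\end{proof}

\subsection{Exponential cusps}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\phi(x):=e^{-1/x}$ for $x>0$ and $\phi(x):=0$ for $x\le0$. Fix an irrational $\theta\in(0,1)$. For $k\ge1$ put $j_k:=\lfloor k\theta\rfloor$ and $\delta_k:=k\theta-j_k$. Then all $\delta_k$ are positive and $\inf_k\delta_k=0$. Each $\phi^{\delta_k}$ is smooth. So we can choose $0<c_k\le1/k!$ so small that
\[
F(x,y):=\sum_{k\ge1}c_k\,\phi(x)^{\delta_k}y^k
\]
converges in $C^\infty(\R^2)$. The function $G(u,v):=\sum_kc_ku^kv^{k-j_k}$ is entire. On $E\setminus\{0\}$ we have $F=G(\phi^{\theta-1}y,\phi)$, and both arguments lie in $[-1,1]$. Hence $F|_E$ is definable.

Let $\tilde F$ be any smooth extension of $F|_E$. Since $E$ is fat, $\tilde F$ and $F$ have the same derivatives on $[0,1]\times\{0\}$. So, for $\varepsilon>0$ and every $m$,
\[
\tilde F(x,e^{-\varepsilon/x})=\sum_{1\le k<m}c_k\,e^{-(\delta_k+k\varepsilon)/x}+O(e^{-m\varepsilon/x}),\qquad x\to0^+ .
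\]
It follows that
\[
\psi(\varepsilon):=-\lim_{x\to0^+}x\log\tilde F(x,e^{-\varepsilon/x})=\min_{k\ge1}(\delta_k+k\varepsilon).
\]
On compact subintervals of $(0,\infty)$, the function $\psi$ is piecewise linear with integer slopes. As $\varepsilon\to0$, we have $\psi(\varepsilon)\to0$, so the minimizing index tends to infinity. Thus the values of $\psi'$ form an infinite set of integers.

Suppose that $\tilde F$ is definable in an o-minimal expansion of the real field. By Speissegger's theorem \cite{Sp}, this structure remains o-minimal when $\exp$ is added. But then it defines $\psi'$, a contradiction.
\end{proof}

\subsection{Preparation and division}
We follow Nirenberg's proof \cite{Ni} of the division theorem; see also \cite[Chapter IV]{GG}. Two points are added: the extension that it uses can be made definable, and its integrals reduce to finite sums. Write $\bar\p:=\p/\p\bar z$ and
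\[
P_k(z,\lambda):=z^k+\lambda_1z^{k-1}+\dots+\lambda_k .
\]

\begin{lemma}\label{lem:nir}
Let $f$ be a definable smooth germ at $0\in\R\times\R^n$, and let $k\ge0$. There is a definable smooth complex-valued germ $\Phi_k(z,x,\lambda)$ at $0\in\C\times\R^n\times\C^k$ such that $\Phi_k(t,x,\lambda)=f(t,x)$ for real $t$, and $\bar\p\Phi_k$ is flat on
\[
\Sigma_k:=\{\operatorname{Im}z=0\}\cup\{P_k=0\}.
\]
\end{lemma}

\begin{proof}
Both properties depend only on the jet of $\Phi_k$ on $\Sigma_k$. By Theorem \ref{thm:main}, it suffices to find a smooth $\Psi$ with these properties whose Taylor series, at the points $b$ of $\Sigma_k$ in a small closed ball, are definably summable. We write Taylor series in independent variables $Z,Z^*,X,L,L^*$, which stand for the increments of $z,\bar z,x,\lambda,\bar\lambda$.

For $k=0$, Borel's lemma gives $\Psi$ whose Taylor series at a real point $b$ is $\hat f_b(Z,X)$, where $\hat f_b$ is the Taylor series of $f$. If $H_{b,\rho}$ is a model of $(\hat f_b)$, then Lemma \ref{lem:crit} applies to $H_{b,\rho}(Z,X)$.

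Let $k\ge1$, $P:=P_k$, and $P':=\p P/\p z$. After a rescaling of $\lambda_1,\dots,\lambda_{k-1}$, the polynomial $P'/k$ becomes $P_{k-1}$. So by induction there is a definable smooth extension $M(z,x,\lambda)$ of $f$ such that $\bar\p M$ is flat on $Y:=\{\operatorname{Im}z=0\}\cup\{P'=0\}$. We have $P'=1$ if $k=1$, and $|P'|\ge\dist(\cdot,\{P'=0\})^{k-1}$ otherwise. Hence
\[
M_0:=M,\qquad M_{j+1}:=-\bar\p M_j/\overline{P'}
\]
defines smooth functions, and $M_j$ is flat on $Y$ for $j\ge1$. If $\varepsilon_j\to0$ fast enough, then
\[
\Psi:=M+\sum_{j\ge1}\chi(|P|/\varepsilon_j)\,M_j\overline P^{\,j}/j!
\]
converges in $C^\infty$ near $0$, and $\Psi-M$ is flat on $Y$. On $\{P=0\}$ the Taylor series of $\bar\p\Psi$ telescopes to zero. So $\Psi$ has the two required properties.

Let $H_{b,\rho}$ be a model of the Taylor series $\hat M_b$ of $M$. We verify the hypothesis of Lemma \ref{lem:crit} for the Taylor series $\hat\Psi_b$, where $b=(z,x,\lambda)$ and $\rho$ is small.

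Suppose first that $\operatorname{Im}z=0$ or $|P'(b)|\le\rho$. Then $\dist(b,Y)\le\rho^{1/k}$. So each coefficient of $\hat\Psi_b-\hat M_b$ is $O(\rho^\infty)$, and we use $H_{b,\rho}$ itself.

Otherwise $P(b)=0$ and $|P'(b)|>\rho$. By Rouch\'e's theorem, for $L\in\Delta(\rho^4)$ the polynomial $P(\cdot,\lambda+L)$ has exactly one root $z+r(L)$ with $|r(L)|<\rho^2$. The function $r$ is holomorphic, vanishes at $0$, and depends definably on $b$. Let $r^*$ be obtained by conjugating its coefficients. The series $\hat\Psi_b$ does not involve $Z^*$. The series $\hat\Psi_b-\hat M_b$ is divisible by the Taylor series of $\overline P$, which vanishes for $Z^*=r^*(L^*)$. Therefore
\[
\hat\Psi_b=\hat M_b\big(Z,r^*(L^*),X,L,L^*\big).
\]
The same substitution in $H_{b,\rho}$ gives a uniformly bounded holomorphic function on $\Delta(\rho^4)$. Each coefficient of $r^*$ is bounded by a power of $1/\rho$. So the Taylor coefficients of this function agree with those of $\hat\Psi_b$ up to $O(\rho^\infty)$. Returning to real coordinates, we may apply Lemma \ref{lem:crit} with $N=5$.
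\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
The case $k=0$ is trivial. We first divide $f$ by $P=P_k$, for real $\lambda$ near $0$. Let $\Phi=\Phi_k$, and let $D\subseteq\C$ be a small disc centered at $0$. For a rational function $\phi(z)$ put
\[
I[\phi]:=\frac1{2\pi i}\int_{\p D}\Phi\,\phi\,dz+\frac1{2\pi i}\int_D\bar\p\Phi\,\phi\;dz\wedge d\bar z .
\]
The Cauchy--Pompeiu formula says that $I[1/(z-w)]=\Phi(w,x,\lambda)$ for $w\in D$. Taking $w=t$ real, we get $f=qP+r$, where
\[
q:=I\Big[\frac1{P(z,\lambda)(z-t)}\Big],\qquad r:=I\Big[\frac{P(z,\lambda)-P(t,\lambda)}{P(z,\lambda)(z-t)}\Big].
\]
Since $\bar\p\Phi$ is flat on $\Sigma_k$, both $q$ and $r$ are smooth in $(t,x,\lambda)$ near $0$. Moreover, $r$ is a polynomial in $t$ of degree less than $k$. If $P(\cdot,\lambda)$ has simple roots $z_1,\dots,z_k$, then partial fractions in $z$ give
\[
r=\sum_{i=1}^k\Phi(z_i,x,\lambda)\prod_{j\ne i}\frac{t-z_j}{z_i-z_j}.
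\]
So $r$ and $q=(f-r)/P$ are definable on a dense definable set, and by continuity they are definable. Taking real parts, we obtain
\begin{equation}\label{eq:generic}
f(t,x)=q(t,x,\lambda)P(t,\lambda)+\sum_{j<k}r_j(x,\lambda)t^j
\end{equation}
with real definable smooth germs $q,r_j$.

The rest is the usual argument. Apply \eqref{eq:generic} to $g$. Comparing Taylor coefficients in $t$ shows that $r_j(0)=0$ and $q(0)\ne0$. It also shows that the matrix $(\p r_j/\p\lambda_{k-i})(0)$, $0\le i,j<k$, is triangular with diagonal entries $-q(0)$. So the equations $r_j(x,\lambda)=0$ have a unique local solution $\lambda(x)$, which is smooth and definable. Thus $g=q(t,x,\lambda(x))P(t,\lambda(x))$, which is the preparation of $g$. Substituting $\lambda(x)$ into \eqref{eq:generic} for $f$ gives the division by $g$.
\end{proof}

\end{document}
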